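\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Lie}{\mathcal{L}_Z}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\z}{\mathrm{z}}
\newcommand{\td}{\tau^{\downarrow}}

\title{Optimal emulation of event-triggered control from finitely many Lie derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-triggered controller predicts, from the last measurement, when an event-triggered controller would next execute. The formulas based on isochronous manifolds make this prediction from $p$ Lie derivatives of the triggering function. They provide lower bounds for the event-triggered times, but no guarantee that the gap closes as $p$ grows. In this paper we construct, for analytic systems and for every $p$, the largest safe execution time that can be inferred from these derivatives and a bound on the triggering function in complex time. The resulting times increase with $p$ and converge to the event-triggered times, at a geometric rate that we determine exactly. We also show that the best existing formula fails to converge at every state where a Lie derivative of positive order is negative. For smooth systems we give a polynomial formula that is optimal up to universal constants, and we prove that convergence can be guaranteed precisely when the bounds on the Lie derivatives satisfy the Denjoy--Carleman condition.
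\end{abstract}

\section{Introduction}
Control loops that share a processor or a network should execute no more often than their performance requires. Event-triggered control achieves this by monitoring a triggering function $\Gamma$ and executing when it reaches zero~\cite{tabuada07}. Self-triggered control~\cite{velasco} dispenses with the monitoring: each execution also computes a lower bound for the time to the next event. For nonlinear systems, such bounds have been derived from homogeneity~\cite{AT10}, from Taylor expansions of a Lyapunov function~\cite{dibenedetto}, and from Lipschitz estimates~\cite{tiberi,theodosis}.

Anta and Tabuada~\cite{AT} proposed a whole hierarchy of bounds, obtained by approximating isochronous manifolds. Their main result~\cite[Thm.~V.4]{AT} computes the next execution from $\Gamma$ and its first $p-1$ Lie derivatives at the sampled state, and the order $p$ is meant to trade computation for accuracy. Delimpaltadakis and Mazo~\cite{DM} observed that the underlying comparison lemma is false in general and that the formula may select the wrong zero. They derived a corrected formula, later extended to perturbed systems~\cite{DM2} and used for traffic abstractions~\cite{DM3}. To our knowledge, it has not been established whether such formulas can approach the event-triggered times as $p$ grows, or how much can be inferred from $p$ Lie derivatives.

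In this paper we answer both questions. For analytic systems, which include all polynomial systems, our results are the following:
\begin{itemize}
\item We construct a formula of order $p$ that is safe and that, at every state, is at least as large as any other safe formula using the same information (Theorem~\ref{main}). It needs no homogeneity and no search for a differential inequality.
\item We prove that its times increase to the event-triggered times, and we find the exact order of the gap, tangential events included (Theorem~\ref{rate}). On a quadratic system, no choice of coefficients in the approximate manifolds of~\cite{AT} gives a better exponential rate (Theorem~\ref{tailored}).
\item We show that the formula of~\cite{DM} does not converge at any state where a Lie derivative of positive order is negative (Proposition~\ref{DMprop}). At all such states the new formula is strictly better for large $p$.
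\end{itemize}
We then ask whether analyticity can be dropped:
\begin{itemize}
\item For every smooth system we give a safe polynomial formula with an explicit error bound, which is optimal up to a factor $\ee$ in the horizon and a factor $2$ in the error. Convergence can be guaranteed if and only if the Denjoy--Carleman condition holds (Theorem~\ref{smooth}).
\item Convergence is recovered for all smooth systems by differentiating a polynomial approximation of the model (Corollary~\ref{surrogate}).
\end{itemize}

The analytical tools are classical. Our notion of optimality is that of optimal recovery~\cite{MR}. Re-expanding a Taylor series in a conformal variable is an old device, and its optimal rate for recovering function values is studied by Costin and Dunne~\cite{CD}. The extremal functions come from Schur's algorithm~\cite{schur}. The estimates for smooth systems adapt the proofs of the Denjoy--Carleman theorem in~\cite{bang,cohen,NSV} and~\cite[Sec.~1.3]{hormander}. What we add is the solution of the first-crossing problem posed by self-triggered control, in which the trajectory is known to be well behaved only up to the unknown time being computed.

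\section{Notation}
We write $|\cdot|$ for the Euclidean norm on $\R^n$ or $\C^n$, $\D$ for the open unit disc, and $\ee$ for Euler's number. The $k$th Lie derivative of $\Gamma$ along $Z$ is $\Lie^k\Gamma$, and $\z(t,z)$ is the solution of $\dot\z=Z(\z)$ starting at $z$. The coefficient of $w^k$ in a power series $F$ is $[w^k]F$. All objects are smooth unless otherwise stated.

\section{Self-triggering from Lie derivatives}
Consider a plant $\dot x=f(x,u)$ with a feedback law $u=\kappa(x)$ that is held constant between executions. Let $e$ be the last measurement minus the current state. The extended state $z=(x,e)\in\R^{2n}$ evolves according to
\begin{equation}
\dot\z=Z(\z),\qquad Z(x,e)=\begin{bmatrix}f(x,\kappa(x+e))\\-f(x,\kappa(x+e))\end{bmatrix},
\end{equation}
and each execution resets $e$ to zero. We call the pair $(Z,\Gamma)$ a \emph{loop}. A sampled state $x$ with $\Gamma(x,0)<0$ generates the \emph{signal}
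\begin{equation}
g(t)=g_x(t)=\Gamma(\z(t,(x,0))),\qquad g^{(k)}(0)=\Lie^k\Gamma(x,0).
\end{equation}
We fix a horizon $T>0$, the longest time allowed between executions, and define for $\varepsilon\ge0$
\begin{equation}
\tau_\varepsilon(g)=\min\big(\{T\}\cup\{t\ge0: g(t)\ge-\varepsilon\}\big).
\end{equation}
The event-triggered time is $\tau=\tau(g)=\tau_0(g)$. By continuity, $\tau_\varepsilon(g)\to\tau(g)$ as $\varepsilon\to0$.

As in~\cite{DM}, we assume that the sampled states lie in an operating region $X$, and that a compact set $K$ contains $\z(t,(x,0))$ for all $x\in X$ and $0\le t\le\tau(g_x)$. Nothing is assumed about the trajectory after the event, and $Z$ and $\Gamma$ need only be defined near $K$.

\begin{definition}
A formula of order $p$ assigns a time $\td\in[0,T]$ to the vector
$$\mu^p(g)=(g(0),g'(0),\dots,g^{(p-1)}(0)).$$
It is \emph{safe} for a class of signals if $\td\le\tau(g)$ for all of them, and \emph{$\varepsilon$-accurate} if $\tau_\varepsilon(g)\le\td\le\tau(g)$ for all of them.
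\end{definition}

An $\varepsilon$-accurate formula executes no later than the event-triggered policy, and no earlier than the same policy with its threshold lowered by $\varepsilon$. This notion remains meaningful at tangential events, where $\tau$ may be discontinuous in $x$.

We now recall the formula of~\cite{DM}, which is restated in~\cite[Thm.~4.1]{DM3}. One first finds $\chi_0,\dots,\chi_{p-1},\delta\ge0$ such that $\Lie^p\Gamma\le\sum_{i<p}\chi_i\Lie^i\Gamma+\delta$ on a ball containing $K$, and $\chi_0g(0)+\delta>0$. For $x$ on a reference sphere, the time returned is the first zero of the solution of
\begin{equation}\label{DMeq}
y^{(p)}=\sum_{i=0}^{p-1}\chi_iy^{(i)}+\delta,\qquad y(0)=g(0),\qquad y^{(i)}(0)=\max\{g^{(i)}(0),0\}\quad(1\le i<p).
\end{equation}
The times at other states follow by homogeneous scaling. The sign restrictions make the formula safe, but they also prevent it from converging.

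\begin{proposition}\label{DMprop}
Let $g$ be analytic on $[0,\tau]$, with $g(\tau)=0$ and $g^{(j)}(0)<0$ for some $j\ge1$. There exist $\tau'<\tau$ and $p_0$ such that, for every $p\ge p_0$ and every choice of coefficients as above, the solution of~\eqref{DMeq} vanishes somewhere in $(0,\tau']$.
\end{proposition}
\begin{IEEEproof}
Let $g_i=g^{(i)}(0)/i!$. The function $y-g(0)$ solves a linear equation with nonnegative coefficients, forcing term and initial data. Hence $y^{(p)}\ge0$ for $t\ge0$, and
\begin{equation}\label{clip}
y(t)\ge G_p(t):=g_0+\sum_{i=1}^{p-1}\max\{g_i,0\}\,t^i.
\end{equation}
Since $G_p$ is nondecreasing in $p$, it suffices to find $p_0$ with $G_{p_0}(\tau)>0$.

Suppose there is none. Then $G=\lim G_p$ is holomorphic for $|t|<\tau$ and nonpositive on $[0,\tau)$. The function $G-g$ is analytic on $[0,\tau)$ and has nonnegative Taylor coefficients at $0$. By Pringsheim's theorem~\cite[Sec.~7.21]{titchmarsh}, a series with nonnegative coefficients and finite radius of convergence $R$ is singular at $R$. The series of $G-g$ therefore converges on $[0,\tau)$, and there $G(t)-g(t)\ge|g_j|t^j$. It follows that $g(\tau)\le-|g_j|\tau^j<0$, a contradiction.
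\end{IEEEproof}

\section{The triggering condition in complex time}
In place of a differential inequality we use a bound on $g$ in a complex neighborhood of the time interval. The trajectory may blow up soon after the event, so this neighborhood must be allowed to depend on $\tau$.

\begin{definition}\label{family}
A \emph{family of domains} is given by conformal maps $\psi_t:\D\to D_t\subset\C$, for $0<t\le T$, such that:
\begin{enumerate}
\item $\psi_t$ has real Taylor coefficients, $\psi_t(0)=0$ and $\psi_t'(0)>0$;
\item $t=\psi_t(\rho_t)$ for some $\rho_t\in(0,1)$;
\item $D_s\subseteq D_t$ and $\rho_s\le\rho_t$ whenever $s\le t$.
\end{enumerate}
Given such a family and $M>0$, a real function $g$ with $g(0)<0$ is an \emph{admissible signal} if it extends holomorphically from $[0,\tau(g)]$ to $D_{\tau(g)}$, with $|g|\le M$ there.
\end{definition}

The basic example is the family of stadiums
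$$S_t=\{s\in\C:\operatorname{dist}(s,[0,t])<h\},$$
with their normalized Riemann maps. By Schwarz's lemma, shrinking a domain increases the modulus of the preimage of a given point. Since $S_t/t$ shrinks as $t$ grows, $\rho_t$ is nondecreasing. The next result shows that admissibility is automatic for analytic loops, and that nothing is lost by working with signals.

\begin{proposition}\label{stadium}
Let $Z$ and $\Gamma$ extend holomorphically to $K_r=\{\zeta\in\C^{2n}:\operatorname{dist}(\zeta,K)<r\}$, with $|Z|\le\ell$ and $|\Gamma|\le M$ there. Then every $g_x$, $x\in X$, is admissible for the stadiums of radius $h=r/\ell$. Conversely, every signal that is admissible for these stadiums is generated by a loop satisfying these hypotheses with the same $r$, $\ell$ and $M$.
\end{proposition}
\begin{IEEEproof}
Let $s_0\in[0,\tau]$. For $|s-s_0|<h$, the Picard iterates starting at $\z(s_0)\in K$ stay within distance $\ell|s-s_0|<r$ of that point. They converge to a holomorphic solution with values in $K_r$, so $g$ extends to this disc with $|g|\le M$. If two such discs meet, their intersection is convex and contains a subinterval of $[0,\tau]$. The extensions therefore agree, and they define $g$ on $S_\tau$.

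For the converse, take $\dot x=u$ with the constant law $u=\ell/\sqrt2$, and let
$$\Gamma(x,e)=g\big((x-e)/(\sqrt2\,\ell)\big),\qquad X=\{0\}.$$
Let $K$ be the trajectory over $[0,\tau(g)]$. Then $|Z|=\ell$ and the signal is $g$. The argument of $g$ maps $K_r$ into $S_{\tau(g)}$, so $|\Gamma|\le M$ on $K_r$.
\end{IEEEproof}

Constants $r,\ell,M$ exist whenever $Z$ and $\Gamma$ are real analytic near $K$. For polynomial loops any $r$ can be used, and $\ell$ and $M$ follow from the triangle inequality. The last construction also realizes, by an analytic loop, the admissible signals of any other family.

The Riemann map of a stadium is inconvenient for computation, so we provide an elementary substitute.

\begin{lemma}\label{oval}
Let $b=2h/\pi$ and $r_t=1-\frac12\ee^{-t/b}$. The maps
\begin{equation}\label{ovaleq}
\psi_t(w)=-b\log(1-r_tw),\qquad \rho_t=\frac{1-\ee^{-t/b}}{1-\frac12\ee^{-t/b}},
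\end{equation}
define a family of domains with $\{|s|<b\log\frac32\}\subseteq D_t\subseteq S_t$.
\end{lemma}
\begin{IEEEproof}
The conditions of Definition~\ref{family} are immediate. If $|s|<b\log\frac32$, then $|1-\ee^{-s/b}|<\frac12<r_t$, which gives the first inclusion.

Now let $s=b(\alpha+i\beta)\in D_t$. Then $|\beta|<\pi/2$ and $|1-\ee^{-\alpha-i\beta}|<r_t$, so that
$$-\log2<\alpha<t/b+\log2,\qquad 2\cos\beta>\ee^{-\alpha}+(1-r_t^2)\ee^{\alpha}\ge\ee^{-\alpha}+\tfrac12\ee^{\alpha-t/b}.$$
If $0\le\alpha\le t/b$, the distance from $s$ to $[0,t]$ is $b|\beta|<h$. Otherwise $\cos\beta>1/4$, and the squared distance is less than
$$b^2\big((\log2)^2+\arccos^2(1/4)\big)<2.3\,b^2<h^2.$$
\end{IEEEproof}

Signals that are admissible for the stadiums are thus admissible for~\eqref{ovaleq}. When more is known about the system, one can also use a fixed domain. For instance, the strip $|\operatorname{Im}s|<h$ has $\psi(w)=\frac{4h}{\pi}\operatorname{artanh}w$ and $\rho_t=\tanh\frac{\pi t}{4h}$.

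\section{The optimal formula}
In this section we first identify, for each $t$, the largest value of $g(t)$ compatible with the measured derivatives. We then show that the first time at which this value is nonnegative is the best possible execution time.

\subsection{The extremal signal}
Let $\mathcal S$ be the set of holomorphic functions $F:\D\to\overline{\D}$ with real Taylor coefficients. Schur's algorithm~\cite{schur} starts from $F_0=F\in\mathcal S$ and computes
\begin{equation}\label{schur}
\gamma_k=F_k(0),\qquad F_{k+1}(w)=\frac{F_k(w)-\gamma_k}{w\,(1-\gamma_kF_k(w))}.
\end{equation}
If $|\gamma_k|=1$, then $F_k$ is constant and we set $F_{k+1}=0$ instead. By Schwarz's lemma every $F_k$ belongs to $\mathcal S$, and in both cases
\begin{equation}\label{back}
F_k=\frac{\gamma_k+wF_{k+1}}{1+\gamma_kwF_{k+1}}.
\end{equation}
The first $m$ coefficients of $F_{k+1}$ depend only on the first $m+1$ coefficients of $F_k$. Hence $\gamma_0,\dots,\gamma_{p-1}$ can be computed from the first $p$ coefficients of $F$.

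Starting from $A_p=B_p=1$, define polynomials for $k=p-1,\dots,0$ by
\begin{equation}\label{AB}
A_k=\gamma_kB_{k+1}+wA_{k+1},\qquad B_k=B_{k+1}+\gamma_kwA_{k+1}.
\end{equation}
The following lemma is classical; we include its short proof.

\begin{lemma}\label{envelope}
The polynomial $B_0$ has no zeros in $\D$ and is positive on $(-1,1)$. The function $U=A_0/B_0$ belongs to $\mathcal S$, has the same first $p$ Taylor coefficients as $F$, and satisfies
$$0\le U(w)-F(w)\le2w^p,\qquad 0\le w<1.$$
\end{lemma}
\begin{IEEEproof}
Let $U_k=A_k/B_k$. From~\eqref{AB},
$$B_k=B_{k+1}(1+\gamma_kwU_{k+1}),\qquad U_k=\frac{\gamma_k+wU_{k+1}}{1+\gamma_kwU_{k+1}}.$$
Downward induction shows that $U_k\in\mathcal S$ and that $B_k$ has the stated properties. Subtracting~\eqref{back} gives
$$U_k-F_k=\frac{w\,(1-\gamma_k^2)\,(U_{k+1}-F_{k+1})}{(1+\gamma_kwU_{k+1})(1+\gamma_kwF_{k+1})}.$$
Since $U_p-F_p=1-F_p\ge0$ on $[0,1)$, the difference $U-F$ is nonnegative there and vanishes to order at least $p$ at the origin. It is bounded by $2$ on $\D$, so the maximum principle applied to $(U-F)/w^p$ yields the upper bound.
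\end{IEEEproof}

\subsection{A self-triggering formula}
Fix a family of domains, a bound $M$ and an order $p\ge1$. For each $t\in(0,T]$, the first $p$ Taylor coefficients of $g\circ\psi_t/M$ are
\begin{equation}\label{ak}
a_k(t)=\frac1M\sum_{i=0}^{k}\frac{g^{(i)}(0)}{i!}\,[w^k]\psi_t(w)^i,\qquad 0\le k<p.
\end{equation}
They are linear combinations of the Lie derivatives at the sampled state. For the family~\eqref{ovaleq}, the binomial series of $(1-r_tw)^{-b\Lie}$ gives
$$a_k(t)=\frac{r_t^k}{M\,k!}\,(b\Lie)(b\Lie+1)\cdots(b\Lie+k-1)\Gamma\,(x,0).$$

Apply~\eqref{schur} and~\eqref{AB} to these coefficients, and call $P_t$ the resulting polynomial $A_0$, which has degree $p$. We say that $t$ is \emph{critical} if $P_t(\rho_t)\ge0$. If the algorithm meets some $|\gamma_k|>1$, which cannot happen for $t\le\tau(g)$ when $g$ is admissible, we declare $t$ not critical. The proposed formula is
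\begin{equation}\label{formula}
\td_p=\inf\big(\{T\}\cup\{t\in(0,T]: t\text{ is critical}\}\big).
\end{equation}

\begin{theorem}\label{main}
For every admissible signal $g$ and every $p\ge1$, the following hold.
\begin{enumerate}
\item[(i)] The formula~\eqref{formula} is given by
\begin{equation}\label{opt}
\td_p=\inf\{\tau(\tilde g):\tilde g\text{ admissible},\ \mu^p(\tilde g)=\mu^p(g)\}.
\end{equation}
In particular $\td_p\le\td_{p+1}\le\tau(g)$, and every formula of order $p$ that is safe for the admissible signals returns at most $\td_p$.
\item[(ii)] With $\varepsilon=2M\rho_{\tau(g)}^{\,p}$ we have $\tau_\varepsilon(g)\le\td_p\le\tau(g)$. Hence $\td_p\to\tau(g)$ as $p\to\infty$, and the formula is $2M\rho_T^{\,p}$-accurate for the admissible signals.
\item[(iii)] If every $D_t$ contains the disc $|s|<h_0$, then $\td_p\ge\min\{T,\,h_0|g(0)|/M\}$.
\end{enumerate}
By Proposition~\ref{stadium}, these conclusions apply to every analytic loop.
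\end{theorem}
\begin{IEEEproof}
Let $\tilde g$ be admissible with $\mu^p(\tilde g)=\mu^p(g)$, and let $0<t\le\tau(\tilde g)$. Since $D_t\subseteq D_{\tau(\tilde g)}$, the function $\tilde g\circ\psi_t/M$ belongs to $\mathcal S$, and its first $p$ coefficients are~\eqref{ak}. Let $U_t$ be the function provided by Lemma~\ref{envelope}. It depends only on $t$ and $\mu^p(g)$, and $U_t(\rho_t)$ has the sign of $P_t(\rho_t)$. The lemma gives
\begin{equation}\label{sandwich}
\tilde g(t)\le MU_t(\rho_t)\le\tilde g(t)+2M\rho_t^p.
\end{equation}

(i) If $\tau(\tilde g)<T$, then $\tilde g$ vanishes at $\tau(\tilde g)$, and~\eqref{sandwich} shows that this time is critical. Thus $\td_p\le\tau(\tilde g)$, an inequality that is trivial when $\tau(\tilde g)=T$. Taking $\tilde g=g$, we also see that either
\begin{itemize}
\item[(a)] $\td_p$ is the infimum of the nonempty set of critical times $t\le\tau(g)$, or
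\item[(b)] there is no critical time and $\td_p=\tau(g)=T$.
\end{itemize}
In case (b), \eqref{opt} holds with $\tilde g=g$. In case (a), let $t\le\tau(g)$ be critical and define
$$\tilde g=M\,U_t\circ\psi_t^{-1}\quad\text{on }D_t.$$
This function is bounded by $M$, is real on $[0,t]$, and satisfies $\mu^p(\tilde g)=\mu^p(g)$. Since $\tilde g(0)<0\le\tilde g(t)$, we have $0<\tau(\tilde g)\le t$. Hence $D_{\tau(\tilde g)}\subseteq D_t$, and $\tilde g$ is admissible. The right-hand side of~\eqref{opt} is therefore at most $t$, which proves~\eqref{opt}.

The set in~\eqref{opt} contains $\tau(g)$ and shrinks as $p$ grows. A safe formula returns the same time for all the signals in~\eqref{opt}, so this time cannot exceed the infimum.

(ii) Case (b) is clear. If $t\le\tau(g)$ is critical, then~\eqref{sandwich} with $\tilde g=g$ gives $g(t)\ge-2M\rho_t^p\ge-\varepsilon$. Hence $t\ge\tau_\varepsilon(g)$, which settles case (a).

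(iii) Let $\tilde g$ be as in~\eqref{opt}, with $\tau(\tilde g)<\min\{T,h_0\}$. It vanishes at $\tau(\tilde g)$ and is bounded by $M$ on the disc $|s|<h_0$. The Schwarz--Pick lemma gives $|g(0)|/M\le\tau(\tilde g)/h_0$. If instead $\tau(\tilde g)\ge\min\{T,h_0\}$, the claim follows from $|g(0)|\le M$.
\end{IEEEproof}

With the stadiums, Theorem~\ref{main} and Proposition~\ref{stadium} identify the best time that can be certified from $p$ Lie derivatives and the constants $r,\ell,M$.

\begin{remark}
For a fixed domain, $P_t=P$ does not depend on $t$. Then $\td_p=\min\{T,\psi(w_p)\}$, where $w_p$ is the least root of $P$ in $(0,1)$, and $\td_p=T$ if there is no such root. For $p=2$ and $|a_0|<1$,
$$P(w)=w^2+\frac{a_1}{1-a_0}\,w+a_0.$$
\end{remark}

\begin{remark}
The theorem applies state by state, so $M$ may depend on $x$. Suppose that $|Z(\zeta)|\le\ell_1|\zeta|$ and $|\Gamma(\zeta)|\le m_1|\zeta|^2$ on $K_r$. Gronwall's inequality along paths of length at most $T+h$ shows that we can take $M=m_1\ee^{2\ell_1(T+h)}|x|^2$. For $\Gamma=|e|^2-\sigma^2|x|^2$, part (iii) then gives a positive minimum inter-execution time on all of $X\setminus\{0\}$, and the error in (ii) is proportional to $|x|^2$.
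\end{remark}

\subsection{Polynomial formulas and isochronous manifolds}
The formula in~\cite{AT} is a root of a polynomial of degree $p-1$ whose coefficients are fixed multiples of the Lie derivatives. If we give up exact optimality, geometric convergence can be obtained in that form, with a constant margin added.

\begin{corollary}\label{poly}
Under the hypotheses of Proposition~\ref{stadium}, let $\psi=\psi_T$ and $\rho=\rho_T$ be given by~\eqref{ovaleq}, and set
$$c_i=\frac1{i!\,T^i}\sum_{k=0}^{p-1}\rho^k\,[w^k]\psi(w)^i,\qquad \epsilon_p=\frac{M\rho^p}{\sqrt{1-\rho^2}}.$$
The formula that returns the first $t\in[0,T]$ with $\sum_{i<p}c_i\,\Lie^i\Gamma(x,0)\,t^i+\epsilon_p\ge0$, and returns $T$ if there is none, is $2\epsilon_p$-accurate on $X$.
\end{corollary}
\begin{IEEEproof}
For $0<t\le\tau$ we have $(t/T)D_T\subseteq(t/T)S_T\subseteq S_\tau$. Hence $F(w)=g(t\psi(w)/T)$ is bounded by $M$ on $\D$, and $F(\rho)=g(t)$. The Taylor polynomial of $F$ of degree $p-1$, evaluated at $\rho$, is $\sum_{i<p}c_ig^{(i)}(0)t^i$. By the Parseval and Cauchy--Schwarz inequalities, the remainder is at most $\epsilon_p$. The tested polynomial therefore lies between $g$ and $g+2\epsilon_p$ on $[0,\tau]$.
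\end{IEEEproof}

For homogeneous loops, Theorem~\ref{main} yields convergent inner approximations of the isochronous manifolds.

\begin{corollary}
Let $Z(\lambda z)=\lambda^{\xi+1}Z(z)$ and $\Gamma(\lambda z)=\lambda^\vartheta\Gamma(z)$ for $\lambda>0$, with $\xi>0$. Let the hypotheses of Proposition~\ref{stadium} hold with $X$ the unit sphere, and suppose $\tau<T$ on $X$. Compute $\td_p$ on $X$ with the stadiums or with~\eqref{ovaleq}. For every $t_*>0$, the set
$$\{x\ne0:\ |x|^{-\xi}\,\td_p(x/|x|)=t_*\}$$
meets each ray exactly once. As $p\to\infty$, the intersection point moves monotonically outwards to the point of the ray whose first event occurs at $t_*$.
\end{corollary}
\begin{IEEEproof}
For $|x|=1$, the first event from $\lambda x$ occurs at $\lambda^{-\xi}\tau(g_x)$, because $g_{\lambda x}(t)=\lambda^\vartheta g_x(\lambda^\xi t)$; see~\cite{AT10,AT}. The two points are thus at $\lambda=(\td_p(x)/t_*)^{1/\xi}$ and $\lambda=(\tau(g_x)/t_*)^{1/\xi}$. The first is positive by Theorem~\ref{main}(iii), and it increases to the second by (i) and (ii).
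\end{IEEEproof}

\section{Example}
We compare the two formulas on a homogeneous loop for which every quantity can be computed by hand:
$$\dot x=x^2u,\qquad u=-x,\qquad \Gamma(x,e)=e^2-x^2.$$
From the sampled state $x=\pm1$ the solution is $\pm1/(1+t)$, so that
$$g(t)=\frac{t-1}{t+1}=-1+2t-2t^2+2t^3-\cdots.$$
We take $T>1$, and then $\tau=1$. The times at other states follow by scaling.

We use the fixed half-plane $\operatorname{Re}s>-1/2$, with $\psi(w)=w/(1-w)$. Since $g(\psi(w))=2w-1$, we can take $M=3$. Schur's algorithm gives
$$\gamma_0=-\tfrac13,\qquad\gamma_1=\tfrac34,\qquad\gamma_2=-\tfrac37,\qquad\gamma_3=\tfrac3{10}.$$
Table~\ref{tab} lists the resulting times, rounded down. Its last column is the positive root of $G_p$ in~\eqref{clip}, rounded up, which bounds the formula of~\cite{DM} for \emph{every} choice of its coefficients. That bound decreases to $\sqrt2-1$ as $p$ grows, whereas $\td_p$ increases to $1$. Here the domain was read off the explicit solution; the constants of Proposition~\ref{stadium} also give convergence, at a slower rate.

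\begin{table}[ht]
\centering
\begin{tabular}{cccc}
$p$ & $P(w)$, up to a positive factor & Theorem~\ref{main} & \cite{DM}, at most\\
\hline
$2$ & $6w^2+3w-2$ & $0.610$ & $0.500$\\
$3$ & $3w^3-3w^2+3w-1$ & $0.793$ & $0.500$\\
$4$ & $15w^4-6w^3-3w^2+12w-5$ & $0.860$ & $0.424$\\
$\to\infty$ & & $1$ & $0.415$\\
\hline
\end{tabular}
\caption{Self-triggered times at $|x|=1$. The event-triggered time is $1$.}
\label{tab}
\end{table}

\section{Accuracy of the formula}
\subsection{The exact rate}
Theorem~\ref{main} bounds the error in the threshold. We now determine the error in time, for each individual signal. In view of~\eqref{opt}, the lower bound below applies to every formula that is safe for the admissible signals.

\begin{theorem}\label{rate}
Let $g$ be admissible with $m:=\sup_{D_\tau}|g|<M$. Suppose $g$ has a zero of order $\nu\ge1$ at $\tau$, and write $g(t)=-a(\tau-t)^\nu(1+o(1))$ as $t\uparrow\tau$, with $a>0$. Then
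$$\frac{M-m}{a}\le\liminf_{p\to\infty}\frac{(\tau-\td_p)^\nu}{\rho_\tau^{\,p}}\le\limsup_{p\to\infty}\frac{(\tau-\td_p)^\nu}{\rho_\tau^{\,p}}\le\frac{2M}{a}.$$
\end{theorem}
\begin{IEEEproof}
Write $\rho=\rho_\tau$. By~\eqref{sandwich}, the time $\tau$ is critical, and $g\ge-2M\rho^p$ at all critical times $t\le\tau$. By continuity, $g(\td_p)\ge-2M\rho^p$. Since $\td_p\to\tau$, the upper bound follows.

For the lower bound, let $\varphi=\psi_\tau^{-1}$ and $\tilde g=g+(M-m)\varphi^p$. This function is bounded by $M$ on $D_\tau$ and satisfies $\mu^p(\tilde g)=\mu^p(g)$. As $\tilde g(\tau)>0$, it has a first zero $t_p<\tau$, and it is admissible. By~\eqref{opt}, $\td_p\le t_p$.

The upper bound now shows that $\tau-t_p=O(\rho^{p/\nu})$. Hence $\varphi(t_p)=\rho+O(\rho^{p/\nu})$, and so $\varphi(t_p)^p=\rho^p(1+o(1))$. The equation $\tilde g(t_p)=0$ becomes
$$a(\tau-t_p)^\nu=(M-m)\rho^p(1+o(1)),$$
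and $\tau-\td_p\ge\tau-t_p$ completes the proof.
\end{IEEEproof}

\begin{remark}
The stadium lies between the domain~\eqref{ovaleq} and the strip. With $y=\ee^{-\pi\tau/(2h)}$, its rate therefore satisfies
$$\frac{1-y}{1+y}\le\rho_\tau\le\frac{1-y}{1-y/2}.$$
For $\tau\ge h$, each additional digit of accuracy thus costs, asymptotically, on the order of $\ee^{\pi\tau/(2h)}$ derivatives, and this cannot be avoided. Comparing power series gives $\log\frac{1+y}{1-y}\le4\log\frac{1-y/2}{1-y}$. Using the elementary family~\eqref{ovaleq} therefore increases this cost by a factor of at most $4$.
\end{remark}

\subsection{Coefficients tailored to the system}
The approximate manifolds of~\cite{AT} are zero sets of linear combinations of Lie derivatives, with coefficients chosen for the system at hand. Such coefficients carry more information than a domain and a bound. We show that they cannot improve the exponential rate in general. Consider
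\begin{equation}\label{logistic}
\dot x_1=1-x_1^2,\qquad\dot x_2=0,\qquad\Gamma(x,e)=-e_1-x_2,
\end{equation}
which triggers when $x_1$ has increased by $x_2$. For $|x_1|<1$, the signal is
$$g_x(t)=\tanh(t+\operatorname{artanh}x_1)-x_1-x_2.$$
For $x_2$ in a bounded range, these signals are uniformly bounded on each strip $|\operatorname{Im}s|\le h<\pi/2$. With $T=t_*$, Theorem~\ref{main} gives the accuracy $O(\tanh^p\frac{\pi t_*}{4h})$, and the base of this exponential tends to $\tanh(t_*/2)$ as $h\to\pi/2$.

\begin{theorem}\label{tailored}
For the loop~\eqref{logistic}, let $\Omega$ be the zero set in $(-1,1)\times\R$ of
$$\delta+\sum_{i=0}^{p-1}c_i\,\Lie^i\Gamma(x,0),$$
where the real coefficients are arbitrary and not all zero. Suppose that $\Omega$ meets every line $x_1=y$ with $|y|<1$, and that $g_x(t_*)\le0$ on $\Omega$ for some fixed $t_*>0$. Then
$$\inf_{x\in\Omega}g_x(t_*)\le-2\tanh^p(t_*/2).$$
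\end{theorem}
\begin{IEEEproof}
We have $\Gamma(x,0)=-x_2$, and for $i\ge1$ the function $\Lie^i\Gamma$ is a polynomial in $x_1$ of degree exactly $i+1$. If $c_0=0$, the combination is a polynomial in $x_1$ vanishing on $(-1,1)$, which forces all its coefficients to be zero. Hence $c_0\ne0$, and $\Omega$ is the graph $x_2=Q(x_1)$ of a polynomial of degree at most $p$.

With $\alpha=\coth t_*$, we have $g_x(t_*)=R(x_1)-x_2$, where
$$R(y)=\frac{1-y^2}{\alpha+y}=\alpha-y-\frac{\alpha^2-1}{\alpha+y}.$$
By a theorem of Chebyshev~\cite[Ch.~II]{achieser}, the best uniform approximation of $1/(\alpha+y)$ on $[-1,1]$ by polynomials of degree at most $p$ has error $(\alpha-\sqrt{\alpha^2-1})^p/(\alpha^2-1)$. The best approximation of $R$ therefore has error $(\alpha-\sqrt{\alpha^2-1})^p=\tanh^p(t_*/2)$.

If $0\le Q-R\le\varepsilon$ on $(-1,1)$, then $Q-\varepsilon/2$ approximates $R$ within $\varepsilon/2$. Hence $\varepsilon\ge2\tanh^p(t_*/2)$.
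\end{IEEEproof}

\section{Smooth systems}
The results of~\cite{AT,DM} are stated for smooth loops, and one would like a convergent formula in the same generality. In this section we determine when such a formula exists.

\subsection{The limits of Lie derivatives}
Let $N_0,N_1,\dots$ be positive numbers whose ratios $d_l=N_{l-1}/N_l$ are nonincreasing. We say that a loop \emph{obeys the bounds up to order $p$} if $|\Lie^k\Gamma|\le N_k$ on $K$ for $0\le k\le p$. Every smooth loop obeys such bounds at all orders, since the $N_k$ can be enlarged one at a time.

Fix $p\ge1$ and $0<\eta\le d_1$, and let $q$ be the largest index $l\le p$ with $d_l\ge\eta$. Define $\hat d_l=\min\{d_l,\eta\}$ and
\begin{equation}
\Phi=\sum_{l=1}^p\hat d_l,\qquad \omega=\min_{0\le k\le p}N_k\eta^k=N_q\eta^q.
\end{equation}
Let $\lambda_q=q\eta/\Phi$ and $\lambda_l=d_l/\Phi$ for $q<l\le p$; these weights sum to one. Starting from $C_{q-1}=1$, let $C_l(s)$ be the Taylor polynomial of degree $l-1$ of $\ee^{\lambda_ls}C_{l-1}(s)$, for $l=q,\dots,p$. Finally, write $C_p(s)=\sum_{i<p}c_is^i$ and consider the formula
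\begin{equation}\label{smoothformula}
\td=\min\Big(\{T\}\cup\Big\{t\ge0:\ \sum_{i=0}^{p-1}c_i\,\Lie^i\Gamma(x,0)\,t^i+\omega\ge0\Big\}\Big).
\end{equation}

\begin{theorem}\label{smooth}
With the notation above, the following hold.
\begin{enumerate}
\item[(i)] If $T\le\Phi/\ee$, then~\eqref{smoothformula} is $2\omega$-accurate for every loop that obeys the bounds up to order $p$.
\item[(ii)] If $T>\Phi$, there is a smooth loop obeying the bounds up to order $p$ for which no formula is $\varepsilon$-accurate with $\varepsilon<\omega$. This includes formulas tailored to that loop and using all its Lie derivatives at the sampled state.
\item[(iii)] Consider the loops that obey the bounds at all orders. If $\sum_ld_l=\infty$, then for all $T,\varepsilon>0$ some formula~\eqref{smoothformula} is $\varepsilon$-accurate for all of them. If $\sum_ld_l<\infty$, then for all $0<\theta<T$ one of them has a state with $\tau=T$ at which every safe formula, of any order, returns at most $\theta$.
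\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Let $W_k=\omega/(\hat d_1\cdots\hat d_k)$ for $0\le k\le p$. Then $W_0=\omega$ and $W_k\le N_k$, with equality for $k\ge q$. Since the $\hat d_l$ are nonincreasing, we also have $W_{k+j}\le W_k\hat d_l^{-j}$ whenever $k+j\le l\le p$.

(i) Fix $t\le\tau$. We move from $0$ to $t$ by Taylor steps of decreasing order. Let $\Delta_l=\lambda_lt$, $s_p=0$ and $s_{l-1}=s_l+\Delta_l$, so that $s_{q-1}=t$. Starting from $v^p_k=g^{(k)}(0)$, define for $l=p,\dots,q$
$$v^{l-1}_k=\sum_{j=0}^{l-1-k}v^l_{k+j}\frac{\Delta_l^j}{j!},\qquad0\le k<l.$$
By the recursion defining $C_l$, the sum $\sum_k([s^k]C_l)\,t^kv^l_k$ is the same for all $q-1\le l\le p$. Hence
$$v^{q-1}_0=\sum_{i<p}c_ig^{(i)}(0)t^i.$$

We claim that, for $q\le l\le p$,
\begin{equation}\label{ind}
|v^l_k-g^{(k)}(s_l)|\le\ee^{k-l}W_k,\qquad0\le k<l.
\end{equation}
This is trivial for $l=p$. Suppose it holds for some $l\ge q$. Taylor's theorem, with the remainder bounded by means of $|g^{(l)}|\le N_l=W_l$, gives for $k<l$
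$$|v^{l-1}_k-g^{(k)}(s_{l-1})|\le\sum_{j=0}^{l-k}\ee^{k+j-l}W_{k+j}\frac{\Delta_l^j}{j!}\le\ee^{k-l}W_k\exp\big(\ee\Delta_l/\hat d_l\big).$$
Recall that $t\le\Phi/\ee$. For $l>q$ the last factor is at most $\ee$, which proves~\eqref{ind} for $l-1$. For $l=q$ it is at most $\ee^q$, and taking $k=0$ yields $|v_0^{q-1}-g(t)|\le\omega$. The polynomial in~\eqref{smoothformula} therefore lies between $g$ and $g+2\omega$ on $[0,\tau]$, which proves (i).

(ii) Extend $\hat d_1,\dots,\hat d_p$ by positive numbers so small that $\Phi'=\sum_{l\ge1}\hat d_l<T$. Let $Y_l$ be independent random variables, uniform on $[0,2\hat d_l]$, and let $\beta_k$ be the distribution function of $\sum_{l>k}Y_l$. These functions are continuous and satisfy
$$\beta_{k-1}'(t)=\frac{\beta_k(t)-\beta_k(t-2\hat d_k)}{2\hat d_k}.$$
By induction they are all smooth, and $\beta=\beta_0$ satisfies $|\beta^{(k)}|\le1/(2\hat d_1\cdots\hat d_k)$ for $k\ge1$. Moreover, $\beta=0$ on $(-\infty,0]$, and $\beta(\Phi')=1/2$ by symmetry. Consider the loop
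$$\dot x_1=1,\qquad\dot x_2=0,\qquad\Gamma(x,e)=\omega\big((1+x_2)\beta(-e_1)-1\big),$$
with $X=\{(0,1),(0,-1)\}$ and $K$ the union of the two trajectories over $[0,T]$. On $K$ we have $|\Lie^k\Gamma|\le W_k\le N_k$ for $0\le k\le p$.

The two signals are $\omega(2\beta-1)$ and the constant $-\omega$. They have the same derivatives of all orders at $t=0$. The first has $\tau\le\Phi'$, so a safe formula returns at most $\Phi'<T$ at both states. The second has $\tau_\varepsilon=T$ for every $\varepsilon<\omega$.

(iii) Suppose $\sum d_l=\infty$, and choose $\eta\le d_1$ with $2N_1\eta\le\varepsilon$. Then $2\omega\le\varepsilon$ for every $p$, and $\Phi\to\infty$ as $p\to\infty$. Thus (i) applies for large $p$.

Suppose $\sum d_l<\infty$. Repeat the construction in (ii) with $\hat d_l=\min\{d_l,\eta\}$ for all $l$ and with $\omega=\min_{k\ge0}N_k\eta^k$. This minimum is attained and positive because $d_l\to0$. The loop now obeys the bounds at all orders. By dominated convergence, $\Phi'\le\theta$ for small $\eta$.
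\end{IEEEproof}

The condition $\sum N_{l-1}/N_l=\infty$ is the Denjoy--Carleman condition for quasi-analyticity~\cite[Sec.~1.3]{hormander}. It holds for the analytic bounds $N_k=Mk!/h^k$ and fails for $N_k=(k!)^{s}$ with $s>1$. Raising the order therefore does not guarantee better times for a general smooth loop, however the coefficients are chosen.

\subsection{Polynomial approximations of the model}
The obstruction in Theorem~\ref{smooth} concerns the Lie derivatives of the loop itself. It disappears if we differentiate a nearby loop.

\begin{corollary}\label{surrogate}
For every smooth loop and every $\varepsilon>0$, there exist polynomials $\tilde Z$ and $\tilde\Gamma$ and an order $p$ with the following property. The formula~\eqref{formula} applied to $(\tilde Z,\tilde\Gamma+\varepsilon)$, with the value $0$ when $\tilde\Gamma(x,0)+\varepsilon\ge0$, satisfies $\tau_{3\varepsilon}(g_x)\le\td\le\tau(g_x)$ for all $x\in X$.
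\end{corollary}
\begin{IEEEproof}
Let $K'$ be a compact neighborhood of $K$ on which the loop is defined. By the Weierstrass theorem and Gronwall's inequality, we can choose $\tilde Z$ and $\tilde\Gamma$ such that, for all $x\in X$ and $t\le\tau(g_x)$, the trajectory of $\tilde Z$ from $(x,0)$ stays in $K'$ and the value of $\tilde\Gamma$ along it is within $\varepsilon$ of $g_x(t)$. The signal $\tilde g$ of $(\tilde Z,\tilde\Gamma+\varepsilon)$ then satisfies $g_x\le\tilde g\le g_x+2\varepsilon$ on $[0,\tau(g_x)]$.

If $\tilde g(0)\ge0$, then $\tau_{3\varepsilon}(g_x)=0$. Otherwise $\tau(\tilde g)\le\tau(g_x)$, and the first part of Proposition~\ref{stadium}, which does not use the structure of the vector field, applies with $K'$. Choosing $p$ with $2M\rho_T^p\le\varepsilon$, we obtain
$$\tau_{3\varepsilon}(g_x)\le\tau_\varepsilon(\tilde g)\le\td\le\tau(\tilde g)\le\tau(g_x).$$
\end{IEEEproof}

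\section{Conclusions}
We have determined how closely event-triggered control can be emulated from finitely many Lie derivatives. For analytic loops, the best safe formula of each order is given by Schur's algorithm, and it converges geometrically with a known exact rate. This optimality is relative to the information used, namely the Lie derivatives, the family of domains and the bound $M$; the times obtained at low orders depend on how tight these data are. For smooth loops, the Denjoy--Carleman condition separates the classes in which convergence can be guaranteed from those in which it cannot. In that setting we have not found the exact optimum at a given order: our upper and lower bounds differ by a factor $\ee$ in the horizon and a factor $2$ in the error.

\end{document}
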